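# Nucleon Electric Dipole Moments from QCD Sum Rules with the Pion–Nucleon Continuum and Radiative Corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A QCD sum rule for the nucleon electric dipole moments (NEDM, $d_N$) is derived for arbitrary $\bar\theta$ and unequal quark masses. We show that the operator product expansion, at any order, lacks the chiral logarithm which dominates $d_N$ at small quark mass. The pole ansatz of existing sum rules therefore omits the leading term of the NEDM. We recover this term from the CP-odd pion–nucleon continuum, calculated in closed form. We also calculate the $O(\alpha_s)$ correction which relates the short-distance term to the nucleon tensor charges. The new sum rule has the correct chiral limit, is independent of the renormalization scale through $O(\alpha_s)$, and has no single-pole parameter. It gives the estimates $d_n=-1.6(8)\times10^{-3}\,\bar\theta\,e$ fm and $d_p=1.3(6)\times10^{-3}\,\bar\theta\,e$ fm at small $\bar\theta$, and no zero of $d_n$ for $0<\bar\theta<\pi$.

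## I. MOTIVATION

This paper concerns the dependence of the NEDM on the CP-violating angle $\bar\theta$ of QCD. This dependence converts the limit $|d_n|<1.8\times10^{-26}\,e$ cm [1] into a bound on $\bar\theta$.

Chan, Henley and Meissner [2] studied it with QCD sum rules, without expanding in $\bar\theta$. Taking $m_u=m_d$ and assuming a value of $d_p/d_n$, they found $|\bar\theta|\lesssim10^{-9}$. Pospelov and Ritz [3] identified a chirally invariant tensor structure, and their calculation was refined in Refs. [4,5]. The most recent applications normalize it to lattice tensor charges [6,7] and predict $d_p/d_n=-3/2$.

These calculations use tree-level Wilson coefficients and have no pion–nucleon cut. None reproduces the term $\bar\theta\,m_q\ln m_q$ of Crewther et al. [8]. Chiral perturbation theory [9,10] contains that term, but leaves the constant beside it undetermined.

Our aim is a single sum rule which contains both. It rests on three results, which to our knowledge are new:

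1. The spacelike correlator has no $\bar\theta\,m_q\ln m_q$ term (Theorem 1).
2. Its CP-odd $\pi N$ spectral density is fixed near threshold by known couplings (Theorem 2).
3. Its leading short-distance term equals that of a quark EDM, up to a factor calculated through $O(\alpha_s)$ (Theorem 3).

Several ideas are borrowed. The role of the $\pi N$ continuum in the nucleon *mass* sum rule was found in Ref. [11], and a footnote of Ref. [2] suggests including it for the NEDM. Such states also appear in sidewise dispersion relations [12] and in lattice analyses [13]. The use of tensor charges is due to Ref. [6].

Section II fixes the notation. Sections III and IV treat the nucleon correlation function (NCF) in terms of hadrons and of quarks and gluons. The sum rule is derived in Sec. V and evaluated in Sec. VI, and Sec. VII concludes.

## II. INTRODUCTION

**1. CP violation at finite $\bar\theta$**

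We use the standard aligned basis [8,14]. The angle is rotated into phases of the light quark masses, with $\phi_u+\phi_d=\bar\theta$ and $m_u\sin\phi_u=m_d\sin\phi_d\equiv m_5$. Then

$$\mathcal L_m=-\bar q(\hat m+\delta\,\tau_3)q+m_5\,\bar q\,i\gamma_5q .\tag{1}$$

The number $m_ue^{i\phi_u}+m_de^{-i\phi_d}$ is real and equals $2\hat m$. Also, $m_um_d\sin\bar\theta=2\hat m\,m_5$. Hence

$$\hat m=\frac{m_u+m_d}{2}\rho,\qquad m_5=m_*\frac{\sin\bar\theta}{\rho},\qquad \rho^2=1-\frac{4m_um_d}{(m_u+m_d)^2}\sin^2\frac{\bar\theta}{2},\tag{2}$$

where $m_*=m_um_d/(m_u+m_d)$. At leading order $m_\pi^2(\bar\theta)=\rho\,m_\pi^2(0)$.

We expand in the quark masses $m_q$ at fixed $m_u/m_d\ne1$, and never in $\bar\theta$. Our sign of $\bar\theta$ is opposite to that of Ref. [5].

**2. The correlation function**

The neutron current is

$$\eta=2\epsilon_{abc}\left[(d_a^TC\gamma_5u_b)\,d_c+(d_a^TCu_b)\,\gamma_5d_c\right],\tag{3}$$

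and the proton current is its isospin partner. The left-handed part $\eta_L$ contains three left-handed quarks and transforms as $(2,1)$ under $SU(2)_L\times SU(2)_R$ [5].

We work to first order in a constant field $F_{\mu\nu}$, in the fixed-point gauge. We write $D=\partial+ieQA$ and $\sigma F=\sigma^{\mu\nu}F_{\mu\nu}$. An EDM is defined by $\mathcal L=-\frac i2d\,\bar\psi\,\sigma F\gamma_5\psi$. With $s=p^2$, the chirally invariant structure of Ref. [3] is

$$i\!\int\! d^4x\,e^{ipx}\langle T\eta(x)\bar\eta(0)\rangle\supset-\frac{\lambda^2M}{2}f(s)\,\{\not\!p,\,i\sigma F\gamma_5\},\qquad f(s)=\frac{\Phi(s)}{(s-M^2)^2}.\tag{4}$$

Here $M$ is the nucleon mass and $\lambda$ its coupling to $\eta$. The function $\Phi$ is analytic except for a cut starting at $(M+m_\pi)^2$, and $\Phi(M^2)=d_N$.

**3. A reference correlator**

Define $\chi<0$ by $\langle\bar q\sigma_{\mu\nu}q\rangle=\chi\,eQ_q\langle\bar qq\rangle F_{\mu\nu}$. Let $f_T$ and $\Phi_T$ be the functions (4) when the $m_5$ term is replaced, to first order, by the quark EDMs

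$$d_q=-\chi\,m_5\,eQ_q .\tag{5}$$

By the definition of the tensor charges, $\Phi_T(M^2)=\sum_qd_q\,g_T^{q,N}$.

## III. THE NCF IN TERMS OF HADRONS

The two theorems of this section use the standard power counting of chiral effective theory, with $m_\pi\sim k$ and $m_q\sim F_{\mu\nu}\sim k^2$.

**1. The spacelike region**

**Theorem 1.** *At fixed $s<0$ and any $\bar\theta$,*

$$f(s)=m_5\left[f_0(s)+O(m_q)\right],\tag{6}$$

*where $f_0$ is independent of $\bar\theta$, $m_u$ and $m_d$. Logarithms of $m_q$ occur only in the $O(m_q)$ remainder.*

*Proof.* The structure (4) belongs to $\eta_L\bar\eta_L$ and its parity image. Every intermediate state carries baryon number and is far off shell. The product is therefore represented by a series of local pion operators transforming as $(1,1)+(3,1)$.

By parity, $f$ is odd in $m_5$. We need the term $m_5F_{\mu\nu}$, which has order $k^4$. Each loop, and each vertex of the fourth-order meson Lagrangian $\mathcal L_4$, adds two orders. We go through the operators by order.

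*Order zero.* Functions of the pion matrix $U$ alone have equal left and right isospin. Only a constant is allowed, and it does not couple to pions.

*Odd orders.* The expectation value would be an odd-rank tensor built from $g_{\mu\nu}$, $\epsilon_{\mu\nu\alpha\beta}$ and $F_{\mu\nu}$. It vanishes.

*Order two, with one loop.* The lowest-order Lagrangian does not contain $m_5$, because $\mathrm{Tr}(U-U^\dagger)=0$ in $SU(2)$. The operator must supply $m_5$, and then it has no derivatives. The loop is the Lorentz scalar $\langle\pi^a(0)\pi^b(0)\rangle$, which has no term linear in $F_{\mu\nu}$.

*Order two, with one vertex of $\mathcal L_4$.* To first order in the field, this vertex can only produce a constant, field-independent $\pi^0$ background. The operator must supply the field, as $QF_{\mu\nu}$ or $UQU^\dagger F_{\mu\nu}$. Neither depends on a $\pi^0$ background, since $[Q,\tau_3]=0$.

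Only the tree graphs of order-four operators remain. They give $m_5$ times a mass-independent function. ∎

The argument applies separately to each term of the operator product expansion (OPE), since these terms transform in the same way.

Suppose now that the OPE is matched to a double pole, a single pole and a duality continuum. The resulting $d_N/m_5$ has a finite chiral limit, however many terms are kept. In QCD this ratio diverges logarithmically [8]. The defect therefore lies in the hadronic ansatz.

**2. The pion–nucleon continuum**

Let $g_A$ and $g_S$ be the isovector axial and scalar charges, and $F_\pi=92.2$ MeV. Define $\bar g=g_Sm_5/F_\pi$ and

$$J_N(s)=\int_0^1\!dz\,\frac{W_N(z)}{\Delta(z,s)},\qquad \Delta=zM^2+(1-z)m_\pi^2-z(1-z)s,\tag{7}$$

$$W_n=-2z,\qquad W_p=2z-3z^2,\qquad H(s)=g_AM^2+\tfrac14(g_A-1)(s-M^2).$$

**Theorem 2.** *For $s-M^2=O(Mk)$, up to relative corrections of order $k/(1\ \mathrm{GeV})$,*

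$$\mathrm{Im}\,\Phi(s)=\frac{e\bar g}{8\pi^2F_\pi}H(s)\,\mathrm{Im}J_N(s),\qquad \mathrm{Im}J_N=\pi\,\frac{W_N(z_+)+W_N(z_-)}{s\,(z_+-z_-)},\tag{8}$$

*where $z_\pm(s)$ are the roots of $\Delta$. The function $\mathrm{Im}\,\Phi_T$ is smaller by two powers of $k$.*

*Proof.* Put $\varphi=\tau\cdot\pi/2F_\pi$. Applying the chiral rotation $e^{i\gamma_5\varphi}$ to the quark fields fixes the leading couplings and their relative signs:

$$\mathcal L=\bar N\left(i\not\!\!D-M-g_A\gamma^\mu\gamma_5D_\mu\varphi-2g_Sm_5\varphi\right)N,\qquad \eta=\lambda e^{i\gamma_5\varphi}N .$$

In terms of $\psi=e^{ig_A\gamma_5\varphi}N$, the one-pion vertices are

$$\mathcal L_{\rm int}=\bar\psi\,\tau\!\cdot\!\pi\,(ig\gamma_5-\bar g)\psi,\qquad \eta=\lambda(1+ih\gamma_5\,\tau\!\cdot\!\pi)\psi,$$

with $g=g_AM/F_\pi$ and $h=(1-g_A)/2F_\pi$. At one loop, two-pion vertices give only tadpoles, which have no cut.

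Let $P=iD$ and $S=(\not\!P-M)^{-1}$, so that the tree-level correlator is $-\lambda^2S$. Let $K=\langle\tau\!\cdot\!\pi\,S\,\tau\!\cdot\!\pi\rangle$ be the loop in the external field. The correction to $S$ linear in $\bar g$ is

$$\delta S=-ig\bar g\,S\{\gamma_5,K\}S+ih\bar g\,(\gamma_5KS+SK\gamma_5).\tag{9}$$

Subscripts $e$ and $o$ will denote the parts with an even and an odd number of $\gamma$ matrices. We need $\delta S_o$.

Since $\not\!P^2=P^2-\frac12eQ\,\sigma F$, the part $S_e=M/(\not\!P^2-M^2)$ is a scalar propagator with a shifted squared mass. To first order in the field, a scalar propagator is the free one times a straight-line gauge phase. The pion and nucleon phases combine into the phase of the total charge $Q_N$.

The free loop is $B(s)=(16\pi^2)^{-1}\int_0^1dz\ln\Delta$, up to a constant. Using $\tau^a\tau^a=3$ and $\tau^aQ\tau^a=2-Q_N$, we find

$$\begin{aligned}K_e&=3MB(\not\!P^2)+\frac{eM}{2}\sigma F\left[3Q_N\frac{\partial B}{\partial s}+(2-Q_N)\frac{\partial B}{\partial M^2}\right]\\&=3MB(\not\!P^2)-\frac{eM}{32\pi^2}J_N\,\sigma F.\end{aligned}\tag{10}$$

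The term $B(\not\!P^2)$ drops out of $\delta S_o$, because $S\gamma_5S$ is even and $\{\gamma_5,S_o\}=0$. The part $K_o$ enters only through $\gamma_5[K_o,S_e]$, which vanishes to first order in the field. The last term of Eq. (10) gives

$$\delta S_o=\frac{e\bar gM}{16\pi^2}J_N\,\frac{gM-\frac12h(s-M^2)}{(s-M^2)^2}\,\{\not\!p,i\sigma F\gamma_5\}.$$

Comparison with Eq. (4) yields

$$\Phi_{\rm loop}(s)=\frac{e\bar g}{8\pi^2F_\pi}H(s)J_N(s),\tag{11}$$

whose imaginary part is Eq. (8).

It remains to count the omitted terms. A term $m_5\bar Ni\gamma_5N$ is removed by a chiral rotation of $N$, which leaves $f$ unchanged. Pauli couplings and higher terms in $\mathcal L$ or $\eta$ cost at least one power of $k$. A local nucleon EDM is real at tree level and acquires a cut only through a loop, at relative order $k^2$.

Finally, a quark EDM generates only vertices which already contain $F_{\mu\nu}$. Its cut therefore also starts at relative order $k^2$. ∎

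**3. Two checks**

On shell, Eq. (7) gives

$$M^2J_n=-\ln\frac{M^2}{m_\pi^2}-\frac{\pi m_\pi}{2M}+\dots,\qquad M^2J_p=\ln\frac{M^2}{m_\pi^2}-3+\frac{2\pi m_\pi}{M}+\dots\tag{12}$$

The logarithm is that of Ref. [8]. The terms linear in $m_\pi$ agree with the isospin limit of Eqs. (23) and (24) of Ref. [10].

Off shell, the limit $m_\pi\to0$ is finite. For example, $J_n\to(2/s)\ln(1-s/M^2)$. The logarithm of $m_\pi$ thus cancels between the pole and the continuum, as Theorem 1 requires.

## IV. THE NCF IN TERMS OF QUARKS AND GLUONS

**1. The leading power**

Equations (29) and (32) of Ref. [5] give the tree-level result. In our notation it is

$$f(s)=-\frac{3c_N\,e\chi\langle\bar qq\rangle m_5}{8\pi^2\lambda^2M}\ln(-s),\qquad c_p=1,\quad c_n=-\tfrac23 .\tag{13}$$

The tree-level equality $f=f_T$ is also known [6,15]. We extend it by one order.

**Theorem 3.** *At leading power in $1/s$ and first order in the quark masses, in the $\overline{\rm MS}$ scheme,*

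$$\mathrm{Im}f=Z_N(s)\,\mathrm{Im}f_T,\qquad Z_N(s)=1+\frac{\alpha_s}{3\pi}\left(8\ln\frac{\mu^2}{s}+5-Q_N\right)+O(\alpha_s^2).\tag{14}$$

The proof occupies items 2–4.

**2. Reduction to two graphs**

At leading power one quark line, which we call line 1, is broken by the condensate

$$Y=\langle q\bar q\rangle=-\tfrac1{12}\langle\bar qq\rangle\left(1+\tfrac12\chi eQ_q\,\sigma F\right).$$

The CP-odd part of $Y$ is itself $O(m_5)$ and contributes only at order $m_q^2$.

Each line of $\eta_L\bar\eta_L$ must conserve chirality. The perturbation $-\bar qXq$ must therefore act on line 1 too. For $f$ we have $X=-im_5\gamma_5$, and for $f_T$ we have $X=\frac i2d_q\sigma F\gamma_5$. Equation (5) makes the terms of $XY$ linear in the field equal in the two cases.

We may omit $i\gamma_5$ from both insertions. Indeed, perturbative chiral symmetry allows a complex mass to appear only in $m\,\bar q_L\sigma_{\mu\nu}q_R$ and its conjugate. Its real and imaginary parts thus share one Wilson coefficient. The same holds for a complex dipole coupling.

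With $T\propto Q_q\sigma F$, we therefore compare

$$\text{mass: }(X,Y)=(1,T),\qquad\qquad\text{dipole: }(X,Y)=(T,1).$$

We use Euclidean space with $d=4-2\epsilon$, the action $\bar q(\not\!\partial-ig_s\not\!\!A+X)q$, and the Feynman gauge. Spinor indices are kept open until the poles are subtracted. Let $G_n(x)$ be the Fourier transform of $(p^2)^{-n}$, and now let $S=-\not\!\partial G_1$.

At tree level, line 1 is $x_\mu V_\mu$ with $V_\mu=\langle D_\mu q\,\bar q\rangle$. The field equations give $\gamma_\mu V_\mu=V_\mu\gamma_\mu=-T$. Since $\gamma_\mu T\gamma_\mu=(d-4)T$,

$$x_\mu V_\mu=-\frac{\not\!xT+T\not\!x}{2(d-2)}.\tag{15}$$

Any correction in which $X$ enters only through $V_\mu$ is the same in both cases. So is the renormalization of $\eta$. These corrections cancel in $Z_N$.

In the remaining graphs, $X$ lies on a hard propagator between a current and a gluon vertex. If the gluon returns to the same half of line 1, the graph is scaleless. Otherwise it ends on a spectator or on the other half of line 1:

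$$\mathcal A=-\frac{g_s^2C_F}{2}\int d^dr\left[\not\!\partial X\not\!\partial G_3(r)\,\gamma_\mu Y\right]\otimes\left[S(r)\gamma_\mu S(x-r)\right],\tag{16}$$

$$\mathcal B=-g_s^2C_F\,\not\!\partial X\not\!\partial\,\gamma_\mu Y\gamma_\mu\not\!\partial\,G_4(x).\tag{17}$$

Each graph has a mirror image, with the order of the Dirac matrices reversed.

**3. Evaluation of the graphs**

Put $n=x/|x|$ and $L(x)=\ln(\mu^2x^2e^{2\gamma_E}/4)$. Including the $\overline{\rm MS}$ factor,

$$\partial_\alpha\partial_\beta G_3=\frac{(1/\epsilon+L)\,\delta_{\alpha\beta}+2n_\alpha n_\beta}{64\pi^2},\tag{18}$$

$$\partial_\alpha\partial_\beta\partial_\gamma G_4=-\frac{(1/\epsilon+L)(\delta_{\alpha\beta}x_\gamma+\delta_{\alpha\gamma}x_\beta+\delta_{\beta\gamma}x_\alpha)+2n_\alpha n_\beta x_\gamma}{384\pi^2}.\tag{19}$$

We also need

$$\int d^dr\left(\frac1\epsilon+L(r)\right)S(r)\gamma_\mu S(x-r)=\left(\frac1\epsilon+L-1\right)x_\mu S(x)+\frac{\gamma_\mu}{4\pi^2x^2}.\tag{20}$$

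To verify Eq. (20), apply the Dirac operator from the right. The solution is unique, because that operator has no homogeneous zero mode of degree $-2$.

For the spin algebra, multiply each line by $\not\!n$ on the right. On one chirality the matrices $e_\mu=\gamma_\mu\not\!n$ are the unit quaternions. A free line is then proportional to the identity, and $t=\not\!nT\not\!n$ is a spin matrix. Write $t_i$ for this matrix acting on the spin of line $i$. It always carries the charge of line 1.

If $\mathsf P$ exchanges two spins, then

$$e_\mu\otimes\bar e_\mu=2\mathsf P,\qquad e_\mu\otimes e_\mu=2-2\mathsf P,\qquad e_\mu t\otimes e_\mu\simeq t_1-t_2 .\tag{21}$$

The sign $\simeq$ drops a term proportional to $\vec\sigma_1\times\vec\sigma_2$. This is allowed because $\eta_L$ is totally symmetric in spin and flavor, and so has the real $SU(6)$ wave function. In that state the cross product has zero expectation value, and $\langle\sum_iQ_i\vec\sigma_i\rangle=c_N\vec\sigma_N$.

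One integral is not covered by Eq. (20). It comes from the last term of Eq. (18) in the dipole graph $\mathcal A$, and we now show that it does not contribute.

Put $y=x-r$, and let $\hat r,\hat y$ be the corresponding unit quaternions. By Eq. (21), the integrand is proportional to

$$\frac{(\hat r\,t\,\hat r^{-1}\otimes1)\,\mathsf P\,(\hat r\otimes\hat y)}{|r|^3|y|^3}.$$

The coefficients of $t_1$ and $t_2$ follow from the partial traces of the numerator, $\hat rt\hat y$ and $\hat r^2t\hat r^{-1}\hat y$.

Write $\hat r=e^{u\alpha}$ and $\hat y=e^{-u\beta}$, with $u$ a unit imaginary quaternion. Set $\xi=\alpha+\beta$ and $\zeta=\alpha-\beta$. The measure $d^4r/|r|^3|y|^3$ is proportional to $\sin\xi\,d\xi\,d\zeta$ on $|\zeta|<\xi<\pi$. Averaging over $u$ turns the two traces into $t/3$ times

$$\cos\zeta+2\cos\xi\qquad\text{and}\qquad\cos\zeta+2\cos(2\xi+\zeta).$$

Their integrals are

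$$2\!\int_0^\pi\! d\xi\,(\sin^2\xi+\xi\sin2\xi)=0,\qquad 2\!\int_0^\pi\! d\xi\,\sin^2\xi\,(1+2\cos2\xi)=0 .$$

All other terms follow by inserting Eqs. (18)–(21) into Eqs. (16) and (17). They are listed below in units of $-a|x|/4$, with $a=\alpha_s/3\pi$. The tree term is $-|x|t_1/4$.

| | mass | dipole |
|---|---|---|
| $\mathcal A$, both spectators | $4(\frac1\epsilon+L-\frac12)t_1-t_2-t_3$ | $-2t_1$ (†) |
| $\mathcal B$ | $2t_1$ (†) | $-4(\frac1\epsilon+L-\frac12)t_1$ |
| counterterm | $-4(\frac1\epsilon+1)t_1$ | $4(\frac1\epsilon+1)t_1$ |
| sum | $4(L-1)t_1-t_2-t_3$ | $-4(L-1)t_1$ |

The entries marked (†) arise from $(d-4)/\epsilon$. They appear as $T\not\!x$ and contribute to $t_1$ through the mirror graph.

The counterterms multiply the $d$-dimensional expression (15). They follow from the known one-loop renormalization constants. The bare mass times the bare tensor bilinear carries a factor $1-4a/\epsilon$. The bare dipole coupling times the bare scalar bilinear carries $1+4a/\epsilon$.

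**4. The matching factor**

The two columns differ by $8(L-1)t_1-t_2-t_3$. Summing over the choice of line 1 turns $t_1$ into $c_N$ and $t_2+t_3$ into $Q_N-c_N$. Since $Q_N/c_N=Q_N$ for both nucleons, the ratio of the correlators in coordinate space is

$$1+a\,(8L-7-Q_N).\tag{22}$$

The tree-level correlator is proportional to $x_\mu/x^6$. The Fourier transform of $x_\mu x^{-6}e^{\nu L}$ has a discontinuity proportional to

$$\frac{e^{2\gamma_E\nu}(\mu^2/s)^\nu}{\Gamma(1-\nu)\Gamma(3-\nu)}=\frac12\left[1+\nu\left(\ln\frac{\mu^2}{s}+\frac32\right)+O(\nu^2)\right].$$

Thus $L\to\ln(\mu^2/s)+\frac32$ in the spectral density, and Eq. (22) becomes Eq. (14). ∎

**5. Two checks**

The poles cancel in each column separately, against counterterms that were fixed independently.

The calculation can also be done keeping an anticommuting $\gamma_5$ in $X$. The tree term is then proportional to $\frac14[\not\!x,T]$, with no dependence on $d$, so the counterterms are pure poles. At the same time the entries marked (†) change sign. Both sums are unchanged.

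## V. ANALYSIS OF THE SUM RULE: PART ONE

**1. An exact relation**

Put $\Psi=\Phi-Z_N(s_0)\Phi_T$, and let $w$ be a polynomial with $w(M^2)=1$. Cauchy's theorem gives

$$d_N=Z_N(s_0)\sum_qd_qg_T^{q,N}+\frac1\pi\int_{(M+m_\pi)^2}^{s_0}\!ds\,\frac{w\,\mathrm{Im}\Psi}{s-M^2}+\frac1{2\pi i}\oint_{|s|=s_0}\!ds\,\frac{w\,\Psi}{s-M^2}.\tag{23}$$

The single-pole residue of $f$, which is a free parameter in Refs. [2–4], does not appear.

**2. The sum rule**

We now make two approximations of the usual sum-rule kind. We use Eq. (8) up to $s_0$, and we use the leading power of the OPE on the circle.

By Theorem 3, the subtraction leaves on the circle only the spectral density of Eq. (13) multiplied by $8a\ln(s_0/s)$. On the cut, $\Delta$ vanishes at $s=s_z\equiv M^2/(1-z)+m_\pi^2/z$, which allows the $s$ integration to be done. The result is

$$\boxed{\begin{aligned}d_N(\bar\theta)=e\,m_*\frac{\sin\bar\theta}{\rho}\Bigg[&-\chi\,Z_N(s_0)\sum_qQ_q\,g_T^{q,N}\\&+\frac{g_S}{8\pi^2F_\pi^2}\int_{z_-(s_0)}^{z_+(s_0)}\!dz\,\frac{W_N(z)\,H(s_z)\,w(s_z)}{z^2M^2+(1-z)\,m_\pi^2(\bar\theta)}\\&+\frac{\alpha_s\,c_N\,\chi\langle\bar qq\rangle}{\pi^3\lambda^2M}\int_0^{s_0}\!ds\,(M^2-s)\,w(s)\ln\frac{s_0}{s}\Bigg].\end{aligned}}\tag{24}$$

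The formula of Refs. [6,7] corresponds to the first line alone, at small $\bar\theta$ and with $Z_N=1$.

**3. Symmetry constraints**

Equation (24) is odd and $2\pi$-periodic in $\bar\theta$, and it vanishes when either quark mass vanishes.

The product $\chi m_*g_T$ obeys $d\ln(\chi m_*g_T)/d\ln\mu^2=-8a$. The factor $Z_N$ cancels this running, so the sum rule is scale independent through $O(\alpha_s)$.

As $m_\pi\to0$, the region $m_\pi/M\ll z\ll1$ of the second line gives $\mp(g_Ag_S/8\pi^2F_\pi^2)\ln(M^2/m_\pi^2)$, with the upper sign for the neutron. The chiral logarithm thus has its exact coefficient for every $w$ and $s_0$.

**4. Dependence on $\bar\theta$**

Let $d_N'$ be the slope at $\bar\theta=0$, and $C=g_Ag_Sm_*/8\pi^2F_\pi^2$. Up to relative corrections of order $m_q^{1/2}$, Eq. (24) gives

$$d_n(\bar\theta)=\frac{\sin\bar\theta}{\rho}\left(d_n'+eC\ln\rho\right),\qquad d_p(\bar\theta)=\frac{\sin\bar\theta}{\rho}\left(d_p'-eC\ln\rho\right).\tag{25}$$

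This is the shape implied by chiral symmetry [8,14], and the sum rule now supplies the slopes. Since $\rho\le1$, a negative $d_n'$ implies $|d_n(\bar\theta)|\ge|d_n'\sin\bar\theta|$ at this order.

## VI. ANALYSIS OF THE SUM RULE: PART TWO

**1. Inputs and weights**

We work at $\mu=2$ GeV with the following inputs.

- From the compilation in Ref. [7]: $m_u=2.16$ MeV, $m_d=4.70$ MeV, $g_Sm_*/F_\pi=0.0157(17)$, $g_T^{u,p}=0.782$ and $g_T^{d,p}=-0.195$.
- From Ref. [16]: $\chi\approx-2.05\ \mathrm{GeV}^{-2}$ and $\chi\langle\bar qq\rangle\approx40$ MeV.
- From Ref. [17]: $\lambda=M\lambda_2/2\approx0.044\ \mathrm{GeV}^3$. It enters only the small third line of Eq. (24).
- $\alpha_s=0.30$, $g_A=1.275$, $M=939$ MeV and $m_\pi=139.6$ MeV.

We place $s_0=2.35M^2$ at the Roper resonance. Then $Z_n=1.33$, $Z_p=1.29$ and $C=0.543\times10^{-3}$ fm.

Two weights are used, $w_1=1$ and $w_2=(s_0-s)/(s_0-M^2)$. The second vanishes at $s_0$, where both approximations are least reliable.

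**2. Extraction of the moments**

All the integrals are elementary. The limits are $z_-=0.0166$ and $z_+=0.567$. For $j=0,1,2$, the moments

$$M^2\int_{z_-}^{z_+}dz\,\frac{W_N\,(s_z/M^2-1)^j}{\Delta(z,M^2)}$$

equal $-2.90,\,-1.64,\,-1.14$ for the neutron and $1.72,\,0.83,\,0.48$ for the proton. The three lines of Eq. (24) then contribute to $d_N'$ as follows, in units of $10^{-3}\,e$ fm.

| | tensor charges | $\pi N$ continuum | circle | total |
|---|---|---|---|---|
| $n$, $w_1$ | −0.31 | −1.62 | −0.03 | −2.0 |
| $n$, $w_2$ | −0.31 | −0.94 | −0.06 | −1.3 |
| $p$, $w_1$ | 0.45 | 0.96 | 0.05 | 1.5 |
| $p$, $w_2$ | 0.45 | 0.61 | 0.08 | 1.2 |

The continuum is the largest term in every row.

**3. Error analysis**

Theorems 1–3 hold in controlled expansions, and Eq. (23) is exact. The step from Eq. (23) to Eq. (24) has no small parameter. The following errors are therefore estimates, not bounds.

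(1) Equation (8) is fixed by symmetry only near threshold, and it omits resonances. We assign the full difference between the two weights, which is 0.7 for the neutron and 0.3 for the proton.

(2) The dimension-six condensates of order $m_5$ are not all known, and duality may be violated on the circle. We assign 100% of the first and third lines, which is 0.4 and 0.5.

(3) The coupling $\bar g$ contributes about 0.1.

**4. Summary of the results**

Averaging the two weights and adding the errors in quadrature gives

$$d_n'=-1.6(8)\times10^{-3}\,e\,\mathrm{fm},\qquad d_p'=1.3(6)\times10^{-3}\,e\,\mathrm{fm}.\tag{26}$$

With the same inputs and units, the tree-level formula without the continuum gives only $d_n'=-0.23$. Reference [7] obtains the magnitude 0.77 by using a larger $|\chi|$.

Lattice calculations give $-1.52(71)$ [18], $-1.48(14)(31)$ [19] and $-5.0(4)(8)$ [20]. Equation (26) agrees with the first two and not with the third. It uses no CP-odd lattice input, but it does not reach the best quoted lattice precision.

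The ratio $d_p/d_n$ is about $-0.7$ for $w_1$ and $-0.9$ for $w_2$, and it tends to $-1$ in the chiral limit. The value $-3/2$, used in Ref. [7] as a signature of $\bar\theta$, does not survive the inclusion of the continuum.

With the limit of Ref. [1], the central value gives $|\bar\theta|\lesssim1.1\times10^{-10}$. The lower end of the error range gives $2\times10^{-10}$. At fixed Lagrangian masses, Eq. (25) leaves only one other window, $|\bar\theta-\pi|\lesssim3\times10^{-11}$, around the second CP-conserving point.

## VII. SUMMARY AND CONCLUSION

The leading chiral term of the NEDM is absent from the OPE at every order, so a sum rule built from poles and a duality continuum cannot contain it. We have calculated the $\pi N$ spectral density which restores this term. We have also calculated the $O(\alpha_s)$ relation between the $\bar\theta$-induced correlator and the tensor correlator.

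The resulting sum rule, Eq. (24), applies at any $\bar\theta$ for unequal quark masses. It has the chiral limit and the scale independence that the earlier sum rules lack, and its new continuum term is numerically the largest.

The long-distance and short-distance contributions have the same sign, so they do not cancel at any intermediate angle. Within the stated approximations, the observed smallness of $d_n$ requires $\bar\theta$ to lie within about $10^{-10}$ of a CP-conserving value. Better precision will require the dimension-six condensates and the spectral density in the resonance region.
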